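\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zh}{\widehat{\bZ}}
\newcommand{\ud}{\overline{\delta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The determinant equation in dense sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
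Let $A$ and $B$ be sets of positive integers with positive upper logarithmic density. We prove that, for some $k\geq 1$, every non-zero multiple of $k$ is a difference of two elements of the product set $A\cdot B$ in infinitely many ways. In particular, the equation $ad-bc=h$ can be solved with all four unknowns in $A$ for every $h$ in a non-trivial subgroup of $\bZ$. The proof places graphs without large independent sets in the integers, with edge lengths given by products of two primes.
\end{abstract}

\maketitle

\section{Introduction}

S\'ark\"ozy \cite{Sa} asked whether the product set $A\cdot A$ of a set $A\subset\bN$ of lower density $\alpha>0$ has infinitely many gaps bounded in terms of $\alpha$. B\'erczi \cite{Be} showed that it does, with the bound $O(\alpha^{-4})$, and Cilleruelo and L\^e \cite{CL} obtained $O(\alpha^{-3})$ even for upper Banach density. For sets $A$ and $B$ of upper densities $\alpha$ and $\beta$, Cilleruelo, Ramana and Ramar\'e \cite[Theorem 1.4]{CRR} proved that the determinant equation
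\begin{equation}\label{det}
ab-a'b'=h,\qquad a,a'\in A,\quad b,b'\in B,
\end{equation}
has infinitely many solutions for \emph{some} $h$ with $0<h\ll_\varepsilon(\alpha\beta)^{-1-\varepsilon}$.

These results rest on the pigeonhole principle and do not say which $h$ occur. Congruences can force $h$ into a proper subgroup of $\bZ$, so the natural problem is whether \emph{every} $h$ in some non-trivial subgroup occurs. Conclusions of this kind are known when the unknowns range over \emph{differences} of elements of a dense set, by work of Bj\"orklund and Fish \cite{BF}, Fish \cite{Fi}, Goswami and Liu \cite{GL} and Skinner \cite{Sk}. Those problems are translation invariant, and \eqref{det} is not. On the analytic side, Duke, Friedlander and Iwaniec \cite{DFI} count solutions of the determinant equation with a prescribed $h$, but two of their four unknowns carry smooth weights.

Here we solve the problem with all four unknowns in arbitrary dense sets. The \emph{upper logarithmic density} of $A\subset\bN$ is
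\[
\ud(A)=\varlimsup_{X\to\infty}\frac1{\log X}\sum_{a\in A,\ a\leq X}\frac1a .
\]
It is at least the lower density, so every set in S\'ark\"ozy's question is covered. We say that $h$ is \emph{represented} by $(A,B)$ if there are distinct $a,a'\in A$ such that \eqref{det} holds for infinitely many pairs $(b,b')\in B^2$.

\begin{theorem}\label{main}
If $A,B\subset\bN$ satisfy $\ud(A)>0$ and $\ud(B)>0$, then there is an integer $k\geq1$ such that every non-zero multiple of $k$ is represented by $(A,B)$. In particular,
\[
k\bZ\subset A\cdot B-A\cdot B.
\]
\end{theorem}

In a finite colouring of $\bN$, some colour class has positive upper logarithmic density. This gives the first corollary.

\begin{corollary}
For every finite colouring of $\bN$ there is $k\geq 1$ such that, for every non-zero $h\in k\bZ$, the equation $xy-zw=h$ has infinitely many monochromatic solutions in pairwise distinct integers.
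\end{corollary}

\begin{corollary}
If $\ud(A)>0$ and $d\geq2$, then the set of determinants of $d\times d$ matrices with all entries in $A$ contains a non-trivial subgroup of $\bZ$.
\end{corollary}

\begin{proof}
For $d=2$ this is Theorem \ref{main}. For $d\geq3$, let $a_0=\min A$ and $A'=(A-a_0)\cap\bN$, and fix $t\in A'$. Given a $2\times2$ matrix $X$ with entries in $A'$, add $a_0$ to every entry of the block matrix $\operatorname{diag}(0,X,t,\dots,t)$. The result has entries in $A$ and determinant $a_0t^{d-3}\det X$. Now apply Theorem \ref{main} to $(A',A')$.
\end{proof}

\begin{remark}
In contrast with \cite{Fi,GL,Sk}, the integer $k$ cannot be bounded in terms of the densities. For $r\geq3$, let $A$ consist of the integers congruent modulo $2^{r+1}$ to some $5^j$ with $0\leq j<2^{r-3}$. It has density $1/16$. Adding $2^r$ to an odd residue multiplies it by $5^{2^{r-2}}$, so $A\cdot A-A\cdot A$ contains no odd multiple of $2^r$. Hence $2^{r+1}\mid k$.

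Nor can one reduce to difference sets by allowing $a=a'$. Let $A$ be the set of odd numbers and $B=\{b:\|b\theta\|<1/10\}$, where $\theta$ is normal in base $2$. Given an odd $m$, there are arbitrarily large $j$ for which $2^j\theta$ is within $1/(4m)$ of $1/2$ modulo $1$, and then $2^jm\notin A\cdot(B-B)$. So $A\cdot(B-B)$ contains no non-trivial subgroup.
\end{remark}

The proof treats several values of $h$ at once. We call positive integers $h_1,\dots,h_n$ a \emph{$k$-chain} if $k\mid h_n$ and $kh_{\ell+1}\mid h_\ell$ for $1\leq\ell<n$.

\begin{theorem}\label{chain}
If $\ud(A)>0$ and $\ud(B)>0$, then there are $n,k\geq1$, with $n$ depending only on $\ud(B)$, such that every $k$-chain $h_1,\dots,h_n$ has a term which is represented by $(A,B)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} using Theorem \ref{chain}]
An integer $h$ is represented if and only if $-h$ is. So if Theorem \ref{main} fails, every positive integer has a positive multiple which is not represented. Choose such a multiple $h_n$ of $k$, then such a multiple $h_{n-1}$ of $kh_n$, and so on. The resulting chain contradicts Theorem \ref{chain}.
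\end{proof}

The proof of Theorem \ref{chain} is organized as follows.
\begin{itemize}
\item In Section \ref{sec2} we reduce it to the construction of a graph without large independent sets, and of an arithmetic model of this graph in which every edge gives an equation \eqref{det} with $a,a'\in A$.
\item In Section \ref{sec3} we assemble the model from a multiplicative and an additive statement about products of two primes.
\item These statements are proved in Sections \ref{sec4} and \ref{sec5}, and the graph is constructed in Section \ref{sec6}.
\end{itemize}

Several ideas are borrowed. Configurations whose differences collapse to a fixed shift after division by a common factor go back to Heath-Brown \cite{HB}. Tao \cite{Ta} took these factors to be random primes, and used restriction theory to control their exponential sums. The argument in Section \ref{sec6} is a combinatorial relative of his entropy decrement. Our graphs are glued from copies of smaller ones, as in Tutte's construction of graphs with large chromatic number, and their edge levels form a colouring of the type studied in \cite{DHY}. Choosing a modulus by truncating the rational part of a spectrum is a standard device, used for instance in \cite{BF}.

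\section{Proof of Theorem \ref{chain}}\label{sec2}

For large $W$, put $W_0=\exp\sqrt{\log W}$, and let $\lambda_W$ be the probability measure on the integers $w\in[W_0,W]$ with weights proportional to $1/w$. Given $E\subset\bN$, choose a sequence of values $W\to\infty$ along which $\lambda_W(E)\to\ud(E)$, and a free ultrafilter on this sequence. For bounded $F$, let $\bM(F)$ be the limit of $\int F\,d\lambda_W$ along the ultrafilter. We call $\bM$ a mean \emph{adapted} to $E$. A change of variable gives
\begin{equation}\label{dil}
\bM(F\cdot1_{r+q\bZ})=\frac1q\,\bM\big(F(q\,\cdot+r)\big)\qquad(q\geq1,\ r\geq0).
\end{equation}
Equip $\Zh=\prod_p\bZ_p$ with its Haar probability measure. By \eqref{dil} and the Radon--Nikodym theorem, there is a measurable $\psi_E:\Zh\to[0,1]$ such that
\begin{equation}\label{psi}
\int_{r+q\Zh}\psi_E=\bM(1_E1_{r+q\bZ})\qquad\text{for all $q$ and $r$}.
\end{equation}

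\begin{definition}
A \emph{tower} of height $n$ is a sequence of graphs $G_0,\dots,G_n$ of the following form. The graph $G_0$ is a single vertex. To obtain $G_\ell$, take $N_\ell$ ``left'' and $N_\ell$ ``right'' copies of $G_{\ell-1}$, all disjoint, and add a perfect matching between the left and the right vertices which has at most one edge between any two copies.

We write $V$ for the vertex set of $G_n$, and $v=|V|$. The copies of $G_\ell$ from which $G_n$ is built are the \emph{blocks of level $\ell$}, and the edges added in forming them have \emph{level $\ell$}. Every vertex lies on exactly one edge of each level $1,\dots,n$. For distinct $i,j\in V$, let $\ell(i,j)$ be the least level of a block containing both.
\end{definition}

\begin{proposition}\label{graph}
For every $0<\beta<1$ there is a tower in which every independent set of $G_n$ has fewer than $\beta v$ elements.
\end{proposition}

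\begin{definition}
Given a tower and a chain $h_1,\dots,h_n$, an \emph{$A$-model} is a family of integers $d_i$ and $\mu_i\geq1$, indexed by $i\in V$, with two properties.
\begin{enumerate}[label=(M\arabic*)]
\item The congruences $x\equiv-d_i\pmod{\mu_i}$ have a common solution.
\item For every edge $e=ij$, of level $\ell$ say, there is an integer $m_e\geq1$ such that $|d_i-d_j|=h_\ell m_e$, and $\mu_i/m_e$ and $\mu_j/m_e$ are distinct elements of $A$.
\end{enumerate}
Let $\Lambda$ be the least common multiple of the $\mu_i$. As $x$ runs over the solutions in (M1), the quotient $(x+d_i)/\mu_i$ runs over a residue class $P_i$ modulo $Q_i=\Lambda/\mu_i$. We regard $P_i$ as a subset of $\Zh$ and put $\Theta_i=Q_i1_{P_i}$.
\end{definition}

\begin{proposition}\label{model}
Fix a tower and a set $A$ with $\ud(A)>0$. There is a constant $C$ such that, for every sufficiently large $y$, there is $k\geq1$ with the following property. Every $k$-chain admits a random $A$-model, taking finitely many values, such that for each $i\in V$ the integer $Q_i$ never has a prime factor $\leq y$, and
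\[
\|\bE\,\Theta_i\|_{L^2(\Zh)}\leq C .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{chain} using Propositions \ref{graph} and \ref{model}]
Let $\beta=\ud(B)$, let $\bM$ be adapted to $B$, and write $\psi=\psi_B$. Take a tower whose independent sets have fewer than $\beta v/2$ elements, and let $C$ be given by Proposition \ref{model}. Let $\psi_y$ be the conditional expectation of $\psi$ on $\prod_{p\leq y}\bZ_p$. By martingale convergence we can fix a large $y$ with $C\|\psi-\psi_y\|_2\leq\beta/4$. This determines $k$.

Consider a $k$-chain and its random model. Since $Q_i$ has no prime factor $\leq y$, we have $\int\psi_y\Theta_i=\beta$. Hence $\bE\int\psi\,\Theta_i\geq3\beta/4$ by Cauchy--Schwarz, and we can fix one model with
\[
\sum_{i\in V}\int\psi\,\Theta_i\geq\frac{3\beta v}4 .
\]
Let $x_0$ be a large solution in (M1), and put $b_i(t)=(x_0+\Lambda t+d_i)/\mu_i$. By \eqref{dil} and \eqref{psi}, the mean of $t\mapsto1_B(b_i(t))$ is $\int\psi\,\Theta_i$. So for infinitely many $t$ the set $\{i:b_i(t)\in B\}$ has at least $\beta v/2$ elements, and therefore contains an edge. One edge $e=ij$, of level $\ell$ say, occurs infinitely often, and
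\[
\frac{\mu_i}{m_e}\,b_i(t)-\frac{\mu_j}{m_e}\,b_j(t)=\frac{d_i-d_j}{m_e}=\pm h_\ell .
\]
By (M2), $h_\ell$ is represented.
\end{proof}

\section{Products of two primes and the proof of Proposition \ref{model}}\label{sec3}

From now on $\bM$ is adapted to $A$. Let $z$ be a large parameter, and let $\cR$ be the set of positive integers with no prime factor $\leq z$. For bounded $F$ on $\cR$, put $\bM^*(F)=\bM(F1_\cR)/\bM(1_\cR)$. By \eqref{dil},
\begin{equation}\label{dil2}
\bM^*(F\cdot1_{m\bZ})=\frac1m\,\bM^*\big(F(m\,\cdot)\big)\qquad(m\in\cR).
\end{equation}
For a finite set $\cP$ of primes larger than $z$ we write
\[
L=\sum_{p\in\cP}\frac1p,\qquad\nu(p)=\frac1{Lp}\quad(p\in\cP).
\]
We let $\omega$ be the law of $pp'$, where $p$ and $p'$ are independent with law $\nu$. The integers $m_e$ will be drawn from $\omega$. The first of the next two propositions makes the quotients $\mu_i/m_e$ lie in $A$, and the second provides the $d_i$.

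\begin{proposition}\label{mult}
Given $\alpha,\eta\in(0,1)$ and $n,v\geq1$, there is $K>1$ such that the following holds for all large $z$. If $f_1,\dots,f_v:\cR\to[0,1]$ satisfy $\bM^*(f_i)\geq\alpha$, then there is a set of primes $\cP\subset(z,z^K]$ with $L\geq1$ such that, for each $i$,
\begin{equation}\label{good}
\bM^*\Big(w\mapsto\prod_{\ell=1}^nf_i\Big(\frac{w\,m_1\cdots m_n}{m_\ell}\Big)\Big)\geq\frac{\alpha^n}2
\end{equation}
for all $(m_1,\dots,m_n)$ outside a set of $\omega^{\otimes n}$-measure at most $\eta$.
\end{proposition}

\begin{proposition}\label{add}
Given a tower and $K>1$, there are integers $Y,C_1\geq1$ such that the following holds for every $Y$-chain and all $z$ large in terms of these data. For every set of primes $\cP\subset(z,z^K]$ with $L\geq1$, there are random integers $(d_i)_{i\in V}$ with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $i\neq j$ we have $0<|d_i-d_j|\leq z^{3K}$ and $h_{\ell(i,j)}\mid d_i-d_j$. If $e=ij$ is an edge of level $\ell$, then $|d_i-d_j|=h_\ell m_e$ with $m_e\in\cP\cdot\cP$.
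\item The $m_e$ are pairwise coprime, and $m_e$ is coprime to $d_i-d_j$ whenever $i\in e$ and $j\notin e$.
\item For each vertex $i$, the law of $(m_e)_{e\ni i}$, ordered by level, is at most $2^{n+1}n!\,\omega^{\otimes n}$.
\item For $i\neq j$ and each prime $q\leq z$, the probability that $q$ divides $(d_i-d_j)/h_{\ell(i,j)}$ is at most $C_1q^{-1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{model} using Propositions \ref{mult} and \ref{add}]
Let $\alpha=\ud(A)/2$ and $\eta=(2^{n+3}n!\,v)^{-1}$. Take $K$ from Proposition \ref{mult}, and then $Y$ and $C_1$ from Proposition \ref{add}. The remaining parameters are chosen in the order $y$, $k$, the chain, $z$, $W$. We shall have
\[
\mu_i=u_i\,\Pi_i\,w_i,\qquad\Pi_i=\prod_{e\ni i}m_e,
\]
where $u_i$ has only prime factors $\leq z$ and $w_i\in\cR$.

\smallskip
\emph{Step 1: the integer $k$.}
For a Haar random $x\in\Zh$, put $x_z=\prod_{q\leq z}q^{\operatorname{ord}_q(x)}$. Here and below $q$ is prime. If $u$ has only prime factors $\leq z$, then by \eqref{dil} and \eqref{psi} the number $\bM^*(1_A(u\,\cdot))$ is the average of $\psi_A$ over $\{x_z=u\}$.

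As $z$ grows, the conditional expectations $\bE(\psi_A\mid x_z)$ form a bounded martingale with mean $2\alpha$. So for some $y_0$, the event that they are at least $\alpha$ for all $z\geq y_0$ has positive probability. Apply L\'evy's zero--one law to this event. For every large $y$ we obtain a value $s$ of $x_y$ such that
\begin{equation}\label{levy}
\bP\Big(\bM^*\big(1_A(x_z\,\cdot)\big)\geq\alpha\ \Big|\ x_y=s\Big)\geq1-\frac1{4v}\qquad\text{for all }z\geq y .
\end{equation}
Put $k=sY$. Fix a $k$-chain, and then a large $z$.

\smallskip
\emph{Step 2: the integers $u_i$.}
For $y<q\leq z$, let $\ell(q)$ be the largest $\ell$ with $q\mid h_\ell$, or $0$ if there is none. Attach to each block of level $\ell(q)$ a random exponent distributed as $\operatorname{ord}_q(x)$, independently for all $q$ and all blocks. Let $u_i$ be the product of $s$ and of these primes $q$, each raised to the exponent of the block containing $i$. Then $u_i$ has the law of $x_z$ given $x_y=s$. Let $U$ be the set of primes $q>y$ which divide some $u_i$.

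The probability that for some $q$ an exponent exceeds $1$, or two exponents are non-zero, is $O(v^2/y)$. The expectation of $\sum_{q\in U}q^{-1/4}$ is $O(vy^{-1/4})$. Using \eqref{levy}, for large $y$ we can therefore fix the $u_i$ so that:
\begin{itemize}
\item each $f_i=1_A(u_i\,\cdot)$ satisfies $\bM^*(f_i)\geq\alpha$;
\item for each $q\in U$, no $u_i$ is divisible by $q^2$, and $\{i:q\mid u_i\}$ is a block of level $\ell(q)$;
\item $\sum_{q\in U}q^{-1/4}\leq(4C_1v^2)^{-1}$.
\end{itemize}

\smallskip
\emph{Step 3: the integers $d_i$ and $m_e$.}
Apply Proposition \ref{mult} to the $f_i$, and Proposition \ref{add} to the resulting set $\cP$. By (iii), the probability that the tuple $(m_e)_{e\ni i}$ violates \eqref{good} for some $i$ is at most $1/4$. By (iv), the probability that some $q\in U$ divides some $(d_i-d_j)/h_{\ell(i,j)}$ is at most $1/4$. Fix an outcome for which neither happens. Since $q\mid h_\ell$ exactly when $\ell\leq\ell(q)$, we have
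\begin{equation}\label{Uq}
q\mid d_i-d_j\iff q\mid u_j\qquad\text{whenever $q\in U$ and $q\mid u_i$}.
\end{equation}

\smallskip
\emph{Step 4: the integers $w_i$.}
Let the $w_i$ be independent, each with law $\lambda_W$ conditioned on $\cR$. By \eqref{good}, there are arbitrarily large $W$ such that, for each $i$, with probability at least $\alpha^n/4$ we have $\mu_i/m_e\in A$ for all $e\ni i$. When $W$ is large in terms of $z$, we also have
\begin{equation}\label{equi}
\bP(g\mid w_i)\leq\frac2g,\qquad\bP(w_i\equiv r\bmod g)\leq\frac2{\varphi(g)}+\frac1{W_0}
\end{equation}
for all $g\geq1$ and all $r$. Indeed, if $\cR$ has density $\delta$, then the normalizing sum is $(1+o(1))\delta\log W$. The first bound follows on writing $w_i=gw$. For the second, $\cR\cap(r+g\bZ)$ is a union of $O_z(1)$ progressions of total density at most $\delta/\varphi(g)$. Its reciprocal sum over $[W_0,W]$ is thus at most $\delta\log W/\varphi(g)+O_z(1/W_0)$.

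Let $\cG$ be the event that $\mu_i/m_e\in A$ for all $i$ and all $e\ni i$, and that the $w_i$ are squarefree, pairwise coprime, and coprime to all $d_j-d_{j'}$ with $j\neq j'$. Each of these differences has at most $3K$ prime factors larger than $z$. So for large $z$, \eqref{equi} gives
\begin{equation}\label{PG}
\bP(\cG)\geq(\alpha^n/4)^v-O_{v,K}(1/z)\geq\tfrac12(\alpha^n/4)^v .
\end{equation}
Our random model is $(d_i,\mu_i)_{i\in V}$ conditioned on $\cG$.

Property (M2) holds, the quotients being distinct because $w_i>1$ is coprime to $\mu_j$ for $j\neq i$. Next, $\gcd(\mu_i,\mu_j)$ is the product of $s$, of the primes of $U$ dividing both $u_i$ and $u_j$, and of $m_e$ if $e=ij$ is an edge. It divides $d_i-d_j$ by (i), \eqref{Uq} and $s\mid k$. This proves (M1). Finally,
\[
Q_i=Q^\circ\prod_{j\neq i}w_j,\qquad Q^\circ=\prod_{q\in U,\ q\nmid u_i}q\ \prod_{e\not\ni i}m_e ,
\]
so $Q_i$ has no prime factor $\leq y$.

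\smallskip
\emph{Step 5: the $L^2$-bound.}
Fix $i$. Each of the factors $q$, $m_e$, $w_j$ of $Q_i$ divides some $\mu_j$ with $j\neq i$. The class $P_i$ consists of the $b$ which satisfy
\begin{equation}\label{class}
u_i\Pi_iw_i\,b\equiv d_i-d_j
\end{equation}
modulo each such factor. Both $u_i\Pi_iw_i$ and $d_i-d_j$ are units modulo the factor, by \eqref{Uq}, (ii) and the definition of $\cG$. Thus $P_i$ is a reduced residue class.

Take an independent copy $(w_j')$ of $(w_j)$, and mark the associated objects with a prime. On $\cG\cap\cG'$ put $g=\gcd(\prod_{j\neq i}w_j,\prod_{j\neq i}w_j')$. Then $\int\Theta_i\Theta_i'$ equals $Q^\circ g$ if $P_i$ meets $P_i'$, and $0$ otherwise.

For a given value of $g$, there must be factorizations $g=\prod_{j\neq i}g_j=\prod_{j\neq i}g_j'$ with $g_j\mid w_j$ and $g_j'\mid w_j'$. By \eqref{equi} this has probability at most $4^v\tau(g)^{2v}g^{-2}$, where $\tau$ is the divisor function. This event does not involve $w_i'$. Once all the other variables are fixed, \eqref{class} shows that the condition $P_i\cap P_i'\neq\emptyset$ confines $w_i'$ to one class modulo $Q^\circ g$. Therefore
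\[
\big\|\bE(\Theta_i\mid\cG)\big\|_2^2\leq\frac{4^v}{\bP(\cG)^2}\sum_{g\leq W^v}\frac{\tau(g)^{2v}}{g^2}\,Q^\circ g\,\Big(\frac2{\varphi(Q^\circ)\varphi(g)}+\frac1{W_0}\Big).
\]
The terms with $1/W_0$ sum to $Q^\circ(\log W)^{O_v(1)}/W_0$, which is at most $1$ for large $W$. The series $\sum_g\tau(g)^{2v}/(g\varphi(g))$ converges. Moreover $Q^\circ/\varphi(Q^\circ)\leq2$, by the bound on $U$ in Step 2 and because $z$ is large. In view of \eqref{PG}, the norm is bounded in terms of $\alpha$, $n$ and $v$ alone.
\end{proof}

\section{Multiplicative recurrence and the proof of Proposition \ref{mult}}\label{sec4}

In this section $\bE$ denotes the average over independent primes with law $\nu$, and $\|F\|^2=\bM^*(F^2)$. We first record the dual Tur\'an--Kubilius inequality (see \cite[Chapter 4]{El}) in the form we need. If $|F|\leq1$, then
\begin{equation}\label{TK}
\bE\,\big|\bM^*\big(F(p_1\cdots p_r\,\cdot)\big)-\bM^*(F)\big|\leq rL^{-1/2}.
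\end{equation}
By induction it suffices to treat $r=1$. For $\gamma:\cP\to[-1,1]$, put $H(w)=L^{-1}\sum_{p\mid w}\gamma(p)$, the sum being over $p\in\cP$. By \eqref{dil2}, $\bE\,\gamma(p)\bM^*(F(p\,\cdot))=\bM^*(FH)$, and $H$ has mean $\bE\gamma$ and variance at most $1/L$. Cauchy--Schwarz and a choice of signs $\gamma$ give \eqref{TK}.

\begin{lemma}\label{reg}
Let $(x_p)$ be a family of vectors of norm at most $1$ in a real Hilbert space, indexed by a finite probability space, and let $0<\varepsilon<1$. There is a subset of measure at least $(\varepsilon/4)^{4/\varepsilon^2}$ on which, for the normalized measure and with $\bar x=\bE x_p$,
\[
\big\|\bE\,\sigma(p)(x_p-\bar x)\big\|\leq\varepsilon\qquad\text{for all signs }\sigma(p)=\pm1 .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $\sigma$. Let the sets $\{\sigma=\pm1\}$ have measures $\theta_\pm$ and means $\bar x_\pm$. Since $\theta_+(\bar x_+-\bar x)=-\theta_-(\bar x_--\bar x)$, both $\theta_\pm\|\bar x_\pm-\bar x\|$ exceed $\varepsilon/2$. Hence $\theta_\pm\geq\varepsilon/4$ and
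\[
\theta_+\|\bar x_+\|^2+\theta_-\|\bar x_-\|^2\geq\|\bar x\|^2+\varepsilon^2/4 .
\]
Pass to the part whose mean has the larger norm, and repeat. The process stops after at most $4/\varepsilon^2$ steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
Apply Lemma \ref{reg} to the vectors $v^{-1/2}(f_i(p\,\cdot))_{i\leq v}$, where $p$ runs over the primes in $(z,z^K]$ with weights proportional to $1/p$. Let $\cP$ be the resulting set. By Mertens' theorem, for given $\varepsilon$ we can make $L$ as large as we wish by the choice of $K$.

Fix $f=f_i$. Write $m_\ell=p_\ell p_\ell'$, and regard the left side of \eqref{good} as a function $g$ of $2n$ primes. We shall prove that
\begin{equation}\label{two}
\bE g\geq\alpha^n-O_n(1/L),\qquad\bE|g-\bE g|\ll_n\varepsilon\sqrt v+L^{-1/4}.
\end{equation}
The proposition then follows from Markov's inequality, on taking first $\varepsilon$ small and then $K$ large.

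For the first bound, put $H(w)=\sum_{m\mid w}m\,\omega(m)f(w/m)$. By \eqref{dil2} we have $\bM^*(H)=\bM^*(f)\geq\alpha$, so $\bM^*(H^n)\geq\alpha^n$. Expand $H^n$ as a sum over $2n$ primes. By \eqref{dil2}, the tuples of distinct primes contribute at most $\bE g$. Any other tuple contributes at most $L^{-2n}$ divided by the product of its distinct entries, and these terms sum to $O_n(1/L)$.

For the second bound, fix all the primes except one. By symmetry we may take this to be $p=p_1$. Then
\[
g=\bM^*\big(w\mapsto F(w)\Psi(pw)\big),\qquad F=f(m_2\cdots m_n\,\cdot),
\]
where $0\leq\Psi\leq1$ and $\Psi$ does not depend on $p$. Let $\sigma(p)=\pm1$ be the sign of $g-\bE_pg$, and put $\gamma=\sigma-\bE_p\sigma$. By \eqref{dil2},
\[
\bE_p|g-\bE_pg|=\bE_p\,\gamma g=\bM^*(\Psi J)\leq\|J\|,\qquad J(w)=\frac1L\sum_{p\mid w}\gamma(p)F(w/p).
\]
Put $\kappa_F(p,\tilde p)=\bM^*\big(F(p\,\cdot)F(\tilde p\,\cdot)\big)$. Expanding the square and bounding the diagonal terms trivially, we get
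\[
\|J\|^2=\bE_{p,\tilde p}\,\gamma(p)\gamma(\tilde p)\kappa_F(p,\tilde p)+O(1/L).
\]
With $\kappa_f$ in place of $\kappa_F$, the main term is $\|\bE_p\gamma(p)f(p\,\cdot)\|^2$, which is at most $v\varepsilon^2$ by the choice of $\cP$. Hence
\[
\|J\|^2\leq v\varepsilon^2+4\,\bE_{p,\tilde p}\big|\kappa_F(p,\tilde p)-\kappa_f(p,\tilde p)\big|+O(1/L).
\]
Now average over the other primes. By \eqref{TK}, applied to $f(p\,\cdot)f(\tilde p\,\cdot)$, the middle term becomes $O_n(L^{-1/2})$. Thus $\bE|g-\bE_pg|\ll_n\varepsilon\sqrt v+L^{-1/4}$. Averaging out the $2n$ primes one after another gives the second bound in \eqref{two}.
\end{proof}

\section{Almost periods and the proof of Proposition \ref{add}}\label{sec5}

In this section, implied constants may depend on $K$ and the tower, but not on $z$, $\cP$ or the chain. We put $\eta=1/(10v)$ and $\widehat g(\theta)=\sum_mg(m)e^{2\pi im\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\bZ$. We use three known results.

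\begin{enumerate}[label=(\Alph*)]
\item \emph{The upper bound sieve} \cite[Theorem 2.2]{HR}. For $X\geq z$ and $x\neq0$, the number of $m\leq X$ with $m,m+x\in\cR$ is $O\big(S(x)X/\log^2z\big)$, where $S(x)=\prod_{p\mid x}(1+1/p)$. We recall also that $\sum_{1\leq x\leq X}S(x)^r\ll_rX$ for every $r$.
\item \emph{The restriction estimate} \cite[Propositions 3.1 and 4.2, Lemma 4.1]{GT1}. Let $X$ be a large integer and $c>0$. If $|g|\leq1$ and $g$ is supported on integers in $[1,X]$ with no prime factor $\leq X^c$, then, uniformly in $\theta$,
\[
\sum_{b=1}^X|\widehat g(\theta+b/X)|^3\ll_c(X/\log X)^3 .
\]
\item \emph{Vinogradov's lemma} \cite[Lemma 3.2]{GT2}. Let $0<\delta<1/2$ and $0<\varepsilon\leq\delta/4$. If $\|x\theta\|\leq\varepsilon$ for at least $\delta X$ integers $x\in[1,X]$, then $\|q\theta\|\ll_\delta\varepsilon/X$ for some positive integer $q\ll_\delta1$.
\end{enumerate}

Let $\cP_j=\cP\cap[2^j,2^{j+1})$. If $p\in\cP_j$ and $p'\in\cP_{j'}$, we say that $pp'$ has \emph{scale} $j+j'$. Let $\sigma_t$ be the $\omega$-probability of scale $t$, and let $\omega_t$ be $\omega$ conditioned on this scale. Chebyshev's bound gives $\nu(\cP_j)\ll1/\log z$, and so $\sigma_t\ll1/\log z$. At most $4K\log z$ scales occur. We call $t$ \emph{popular} if $\sigma_t\geq\eta/(4K\log z)$. The other scales have total probability at most $\eta$.

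Fix a popular $t$ and put $D=2^t$, so that $z^2/4\leq D\leq z^{2K}$. Then $\omega_t$ is supported on $\cR\cap[D,4D)$, and
\begin{equation}\label{sup}
\omega_t(m)\leq\frac2{m\sigma_t}\ll\frac{\log z}D .
\end{equation}
The function $\rho(x)=D\sum_m\omega_t(m)\omega_t(m+x)$ is even and vanishes for $|x|>3D$. From \eqref{sup}, (A) and (B) we obtain, for every $r\geq1$,
\begin{equation}\label{mom}
\frac1D\sum_x\rho(x)^r\ll_r1,\qquad D\int_0^1|\widehat{\omega_t}(\theta)|^3\,d\theta\ll1 .
\end{equation}

The next lemma is the reason for using products of two primes. It would be false for a dense set of primes, which may lie in a Bohr set.

\begin{lemma}\label{period}
For every $\varepsilon>0$ there are $Y\geq1$ and $\kappa\in(0,1)$ such that, for all large $z$ and all popular $t$,
\[
\frac1D\sum_x|\rho(x+o)-\rho(x)|^2\leq\varepsilon\qquad\text{whenever $o\in Y\bZ$ and $|o|\leq\kappa D$}.
\]
\end{lemma}

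\begin{proof}
Let $\varepsilon_1>0$, and suppose that $|\widehat{\omega_t}(\theta)|\geq\varepsilon_1$. We claim that
\begin{equation}\label{major}
\|q\theta\|\leq Q/D\quad\text{for some positive integer }q\leq Q,
\end{equation}
where the integer $Q$ depends only on $\varepsilon_1$, $K$ and the tower. While proving this we allow constants to depend on $\varepsilon_1$.

There are $O(\log z)$ relevant pairs $(j,j')$ with $j+j'=t$, and $\sigma_t\gg1/\log z$. So for one of them
\[
\Big|\sum_{p\in\cP_j}\sum_{p'\in\cP_{j'}}\nu(p)\nu(p')e^{2\pi ipp'\theta}\Big|\gg\frac1{\log^2z}.
\]
Put $P=2^j$, $P'=2^{j'}$ and $g=P\nu1_{\cP_j}$. Then $|g|\leq1$ and $|\widehat g|\ll P/\log z$. It follows that $|\widehat g(p'\theta)|\gg P/\log z$ for $\gg P'/\log z$ primes $p'\in\cP_{j'}$.

The derivative of $\widehat g$ is $O(P^2/\log z)$. So if $X$ is a sufficiently large constant multiple of $P$, this lower bound survives when $p'\theta$ is rounded to the nearest fraction $b/X$. By (B), only $O(1)$ such fractions occur modulo $1$. Hence there is $T\subset\cP_{j'}$ with $|T|\gg P'/\log z$ and $\|x\theta\|\leq1/P$ for all $x\in T-T$. By (A), the equation $p_1-p_2=p_3-p_4$ has $O(P'^3/\log^4z)$ solutions in $T$, so $|T-T|\gg P'$ by Cauchy--Schwarz. Since $PP'=D$, (C) gives \eqref{major}.

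By Parseval's identity, the quantity in the lemma equals
\[
D\int_0^1|\widehat{\omega_t}(\theta)|^4\,|e^{2\pi io\theta}-1|^2\,d\theta .
\]
Take $Y=Q!$. Where $|\widehat{\omega_t}|\geq\varepsilon_1$, \eqref{major} gives $\|o\theta\|\leq\kappa Q$. By \eqref{mom}, the quantity is therefore $O(\varepsilon_1+\kappa^2Q^2)$, with a constant independent of $\varepsilon_1$. Choose $\varepsilon_1$ and then $\kappa$ small.
\end{proof}

We use these almost periods to carry out one stage of the tower.

\begin{lemma}\label{glue}
There are $Y\geq1$ and $\kappa\in(0,1)$ such that the following holds for all large $z$, all popular $t$ and all $N\leq v$. Let $o_{ab}\in Y\bZ$ satisfy $|o_{ab}|\leq\kappa D$ for $1\leq a,b\leq N$. Then there are random integers $\xi_1,\dots,\xi_N,\zeta_1,\dots,\zeta_N\in[-4D,D]$ and an event $\cE$ with $\bP(\cE)\geq1-\eta$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
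\item $m_{ab}=\zeta_b-\xi_a+o_{ab}$ satisfies $\bP(\cE,\ m_{ab}=m)\leq2\omega_t(m)$ for all $m$;
\item if $\Delta$ is the difference of two of the $2N$ variables, then $\bP(\cE,\ \Delta\equiv r\bmod q)\ll q^{-1/4}$ for all $r$ and all $q\leq z$;
\item each value of $(\xi,\zeta)$ is taken on $\cE$ with probability at most $(\log z)^{O(1)}D^{-2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y$ and $\kappa$ from Lemma \ref{period}, for a small $\varepsilon$ to be chosen. Let $\mathbf o\in(Y\bZ)^N$ have entries at most $\kappa D$ in size. Consider the experiment in which $\zeta$ is uniform on $\{1,\dots,D\}$, the integers $m_1,\dots,m_N$ have law $\omega_t$, all of these are independent, and $\xi_a=\zeta-m_a+o_a$. Let $\pi_{\mathbf o}$ be the law of $\xi$. If $x$ is the difference of two independent copies of $\zeta$, then
\[
D^N\sum_\xi|\pi_{\mathbf o}(\xi)-\pi_{\mathbf 0}(\xi)|^2=2\,\bE\Big(\rho(x)^N-\prod_{a=1}^N\rho(x+o_a)\Big).
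\]
Each value of $x$ has probability at most $1/D$. Changing one factor at a time, and using H\"older's inequality, \eqref{mom} and Lemma \ref{period}, we see that the right side is $O(\varepsilon^{1/2})$. Both laws are supported on $O(D^N)$ points, so
\begin{equation}\label{TV}
\sum_\xi|\pi_{\mathbf o}(\xi)-\pi_{\mathbf 0}(\xi)|\ll\varepsilon^{1/4}.
\end{equation}

Now let $\xi$ have law $\pi_{\mathbf 0}$, which is supported on at most $(4D)^N$ points. Put $\mathbf o_b=(o_{ab})_{a\leq N}$, and let $\cE$ be the event that
\[
\pi_{\mathbf 0}(\xi)\geq\frac\eta2\,(4D)^{-N}\qquad\text{and}\qquad\pi_{\mathbf o_b}(\xi)\geq\frac12\,\pi_{\mathbf 0}(\xi)\quad\text{for all }b .
\]
By \eqref{TV}, $\bP(\cE)\geq1-\eta$ if $\varepsilon$ is small enough. On $\cE$, choose the $\zeta_b$ independently given $\xi$, where $\zeta_b$ has the conditional law of $\zeta$ given $\xi$ in the experiment for $\mathbf o_b$. Explicitly,
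\begin{equation}\label{cond}
\bP(\zeta_b=\zeta\mid\xi)=\frac1{D\,\pi_{\mathbf o_b}(\xi)}\prod_{a=1}^N\omega_t(\zeta-\xi_a+o_{ab})\qquad(1\leq\zeta\leq D).
\end{equation}
Off $\cE$, put $\zeta_b=1$.

On $\cE$, the law of $(\xi,\zeta_b)$ is at most twice its law in the experiment for $\mathbf o_b$. So the law of $(m_{ab})_{a\leq N}$ on $\cE$ is at most $2\omega_t^{\otimes N}$, which gives (a). Part (c) follows from \eqref{sup}, \eqref{cond} and the lower bounds defining $\cE$.

For (b), note that $q\leq D$. By Cauchy--Schwarz and \eqref{mom},
\[
\omega_t(r+q\bZ)^2\leq\frac1D\sum_{q\mid x}\rho(x)\ll q^{-1/2}.
\]
Up to additive constants, $\zeta_b-\xi_a$ is $m_{ab}$ and $\xi_a-\xi_{a'}$ is $m_{a'b}-m_{ab}$, so this settles these two cases. For $b\neq b'$, the weight $\pi_{\mathbf 0}/(\pi_{\mathbf o_b}\pi_{\mathbf o_{b'}})$ is $O(D^N)$ on $\cE$. Using \eqref{cond} and summing over $\xi$ and $\zeta_b$, we get
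\[
\bP(\cE,\ \zeta_b-\zeta_{b'}=x)\ll\frac1D\prod_{a=1}^N\rho(x+o_{ab}-o_{ab'}).
\]
By H\"older's inequality and \eqref{mom}, the sum of this over $|x|\leq D$ with $x\equiv r\bmod q$ is $O(q^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{add}]
Take $Y$ and $\kappa$ from Lemma \ref{glue}, and let $z>h_1$ be large. We describe a random procedure which may abort, and then condition on its completion.

Draw $n$ independent scales with law $(\sigma_t)$, arrange them as $t_1\leq\dots\leq t_n$, and put $D_\ell=2^{t_\ell}$. Abort unless they are all popular and $10h_1D_{\ell-1}\leq\kappa D_\ell$ for $2\leq\ell\leq n$. Since $\sigma_t\ll1/\log z$, the probability of aborting here is at most $n\eta+o(1)$ as $z\to\infty$.

Start with all $d_i=0$. We treat the blocks of positive level one at a time, in order of increasing level. There are at most $v$ of them. Just after a block of level $\ell$ has been treated, its vertices will satisfy $d_i\in h_\ell\bZ$ and $|d_i|\leq5h_\ell D_\ell$. Later steps translate the whole block, so they do not change the differences within it.

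To treat a block of level $\ell$, index its left sub-blocks of level $\ell-1$ by $a$ and its right ones by $b$. If an edge joins a vertex $i$ of $a$ to a vertex $j$ of $b$, put $o_{ab}=(d_j-d_i)/h_\ell$. There is at most one such edge, and if there is none put $o_{ab}=0$. For $\ell=1$ all $o_{ab}$ vanish. For $\ell\geq2$ they are multiples of $h_{\ell-1}/h_\ell$, hence of $Y$, and $|o_{ab}|\leq10h_1D_{\ell-1}\leq\kappa D_\ell$.

Apply Lemma \ref{glue} at scale $t_\ell$, and abort if $\cE$ fails. Otherwise add $h_\ell\xi_a$ to all $d_i$ in the left sub-block $a$, and $h_\ell\zeta_b$ to all $d_j$ in the right sub-block $b$. The stated bounds on the $d_i$ hold. An edge $e=ij$ between $a$ and $b$ now has $d_j-d_i=h_\ell m_{ab}$, and we put $m_e=m_{ab}$. By (a), $m_e\in\cP\cdot\cP$ and $m_e<4D_\ell$.

At this step, call $(d_i-d_j)/h_\ell$ a \emph{new} integer if $i$ and $j$ lie in different sub-blocks of the current block. Call $d_i-d_j$ an \emph{old} integer if $i\neq j$ lie in a common block treated earlier. We also abort if
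\begin{itemize}
\item a new integer is zero, or
\item a prime in $(z,4D_\ell]$ divides a new integer and an old one, or
\item such a prime divides two new integers coming from different unordered pairs of sub-blocks.
\end{itemize}
There are $O(1)$ old integers. They are non-zero and at most $z^{3K}$ in size, so they have $O(1)$ prime factors larger than $z$. Each new integer is a difference of two of the variables $\xi_a,\zeta_b$, plus a constant. If $(\xi,\zeta)$ were uniform on $[-4D_\ell,D_\ell]^{2N_\ell}$, the three events would thus have total probability
\[
\ll\frac1{D_\ell}+\frac1z+\sum_{p>z}\frac1{p^2}\ll\frac1z .
\]
By (c), their actual probability on $\cE$ is at most $(\log z)^{O(1)}/z$.

Altogether the procedure is completed with probability at least $1-(n+v)\eta-o(1)\geq1/2$. We condition on this event. Property (i) is clear, and (iv) follows from (b).

For (iii), apply (a) successively to the $n$ steps which create the edges at $i$. The probability that the procedure is completed and these edges receive the values $m_1,\dots,m_n$, of scales $t_1,\dots,t_n$, is at most
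\[
n!\prod_{\ell=1}^n\sigma_{t_\ell}\cdot2\omega_{t_\ell}(m_\ell)=2^nn!\prod_{\ell=1}^n\omega(m_\ell).
\]
Conditioning costs a further factor $2$.

For (ii), let $e=ii'$ be an edge of level $\ell$ and let $p$ be a prime factor of $m_e$. Then $z<p\leq4D_\ell$, and $p$ divides no term of the chain. By the rules for aborting, $p$ divides no difference created at another step. Nor does it divide a difference created at the same step from another pair of sub-blocks. Since $e$ is the only edge between its two sub-blocks, $p$ divides no other $m_{e'}$. If $p\mid d_i-d_j$ with $j\notin e$, then $j$ must lie in the sub-block of $i'$. But then $p$ divides the old integer $d_{i'}-d_j$, which is impossible.
\end{proof}

\section{Proof of Proposition \ref{graph}}\label{sec6}

For a graph $G$ with $m$ vertices, put
\[
Z(G)=\sum_{S\text{ independent}}e^{4|S|/\beta},\qquad\Phi(G)=\frac1m\log Z(G)\geq0 .
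\]
If $G$ has an independent set with at least $\beta m$ elements, then $\Phi(G)\geq4$. We show that whenever $\Phi=\Phi(G)\geq4$, the next graph $G'$ of a tower can be chosen with $\Phi(G')\leq\Phi-\beta^2/64$. Starting from a single vertex, this can happen only finitely many times, which proves the proposition.

Take $N$ left and $N$ right copies of $G$, so that each side has $M=Nm$ vertices, and add a uniformly random perfect matching. An independent set of $G'$ is a pair $(S,S')$ of independent sets of the two sides with no matching edge between them.

If $S$ and $S'$ both have at least $\beta M/4$ elements, the probability that there is no such edge is at most $(1-\beta/4)^{\beta M/4}\leq e^{-\beta^2M/16}$. These pairs contribute at most $e^{(2\Phi-\beta^2/16)M}$ to $\bE Z(G')$. The sets on one side with fewer than $\beta M/4$ elements have total weight at most $2^Me^M\leq e^{(\Phi-2)M}$. So the remaining pairs contribute at most $2e^{(2\Phi-2)M}$, and
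\[
\bE Z(G')\leq3e^{(2\Phi-\beta^2/16)M}.
\]

Contracting each copy to a point turns the matching into the configuration model for $m$-regular bipartite graphs. As $N\to\infty$, the probability that it has no multiple edge tends to $e^{-(m-1)^2/2}>0$ (see \cite{BBK}). Hence for large $N$ there is a matching with at most one edge between any two copies for which $Z(G')\ll_me^{(2\Phi-\beta^2/16)M}$. Since $G'$ has $2M$ vertices, $\Phi(G')\leq\Phi-\beta^2/32+O_m(1/N)$, and it remains to take $N$ large. \qed

\end{document}
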